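\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{bm}
\newcommand{\bve}{\beta_{\mathrm{ve}}}
\newcommand{\bapp}{\beta_{\mathrm{app}}}
\newcommand{\meff}{\mu_{\mathrm{eff}}}
\begin{document}

\title{Postseismic Relaxation of Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rearrangement in a glass ends almost at once, but it leaves stress behind. Because the mobility varies from place to place, this stress keeps shifting and drags the surroundings with it. We solve the microseismic model of glassy scattering with the heterogeneity retained. For any frozen mobility pattern, the mean-square displacement of a tracer is fixed exactly by its creep function. Events that obey detailed balance contribute the creep itself, and events placed independently of the mobility contribute the time integral of its recoverable part. In a fractional Maxwell glass of exponent $\bve$, scattering at moderate wave vectors therefore crosses from a stretched exponential of exponent $\bve$ to a compressed one of exponent $1+\bve$. This replaces the front-propagation estimate $3(1-\bve/2)$ and, unlike that estimate, applies on laboratory timescales. We also find the exact condition for compression, a sharp ceiling on the exponent, and the two-time form of the decay. If the mobility pattern fluctuates reversibly in time, the relation survives as a lower bound.
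\end{abstract}

\maketitle

\textit{Introduction}---A glass relaxes through local rearrangements, each of which strains the solid far outside its core \cite{ediger,eshelby}. X-ray photon correlation spectroscopy (XPCS) follows the resulting motion. In metallic glass formers it finds a stretched exponential in the liquid but a compressed exponential in the glass \cite{ruta}, as light scattering does in gels \cite{cipelletti}. A temperature jump of a few kelvin, in either direction, suffices to produce the compression, which fades as the sample equilibrates \cite{bohmer}. Such a decay suggests displacements that persist in direction. Where can persistence come from, if every rearrangement is sudden and randomly oriented?

Earlier theories place it in the source or in the signal. Bouchaud and Pitard obtained the exponent $3/2$ from slowly collapsing dipoles and $5/4$ from diffusive retardation; when both processes are fast, their decay is exponential \cite{bp}. Other approaches invoke aligned successive displacements \cite{duri} or interactions between events \cite{ferrero,tz}, and theories of active gels take the time course of the sources as an input \cite{lau,swartz}. Cao and Wolynes recently treated the activated events of the Random First-Order Transition (RFOT) theory as instantaneous ``microseismic'' sources in a fractional Maxwell medium \cite{cw}. From the volume swept by a viscoelastic front of radius $\ell(t)$, they estimated a far-field exponent $3(1-\bve/2)$. As they note, this requires that the single-event scattering integral still grow with $\ell$. That condition is severe. Their integral is dominated by sources within $x_q=\max(R_c,\sqrt{q\mathcal A})\sim1$~nm, where $R_c$ is the core radius and $\mathcal A/x^2$ is the far-field displacement. Only a fraction of order $x_q/\ell$ comes from beyond the front. A shear wave crosses $x_q$ in about a picosecond, and after one second this fraction is about $10^{-12}$.

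Here we keep the instantaneous, independent sources of Ref.~\cite{cw} and restore the spatial fluctuations of the mobility \cite{xia,wisit,schirmacher}, which that work replaces by an average modulus. Each event is then followed by slow postseismic motion, as an earthquake is \cite{pollitz}. We compute the variance of this motion exactly, at any strength of the heterogeneity, and show that a mechanical measurement determines it. The result contains both the stretched and the compressed decay.

\textit{Event-based scattering description}---We divide the glass into finitely many elements, none larger than a mobility domain. Their strains form a vector $\epsilon$ and their plastic strains a vector $p$, each scaled by the square root of the local stiffness. The elastic energy is then $|\epsilon-p|^2/2$ and the stress is $s=\epsilon-p$. Compatible strains, those produced by an allowed displacement field, form a subspace. Its orthogonal complement consists of the self-stresses, and $\Pi$ denotes the projector onto it. The geometry and the elastic constants are arbitrary. For an incompressible glass we keep only traceless tensors.

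The displacement of a tracer along $\hat{\mathbf q}$ is linear in the strain, so $X=f\cdot\epsilon$ for a unique compatible $f$. On XPCS timescales inertia is negligible, and vibrations supply only a Debye-Waller factor. Under a force $h$ on the tracer, minimizing $|\epsilon-p|^2/2-hX$ gives
\begin{equation}
s=hf-\Pi p,\qquad X=h|f|^2+f\cdot p .
\label{balance}
\end{equation}
Each element flows as a Maxwell body and suffers sudden rearrangements,
\begin{equation}
\dot p=\mu s+\sum_i e_i\,\delta(t-t_i).
\label{flow}
\end{equation}
The symmetric matrix $\mu\geq0$ holds the local mobilities, one block per element. We first take it to be constant in time. Events strike element $\alpha$ as a Poisson process of rate $n_\alpha$, and their strains $e_i$ are independent, with $e$ and $-e$ equally likely. We take their covariance per unit time, $\Lambda=\sum_\alpha n_\alpha\langle ee^{\mathsf T}\rangle_\alpha$, to be
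\begin{equation}
\Lambda=2k_BT\mu+2W\,\mathbb I .
\label{noise}
\end{equation}
The first term is the noise that detailed balance requires. The second describes events that are blind to the mobility they leave behind, and $W$ is the power they inject into each self-stress mode. The sources of Ref.~\cite{cw} are of this second kind. For isotropic shear events of moment $M$, occurring at rate $n$ per volume in an incompressible glass of modulus $G$, one has $W=GnM^2/5$. We regard $W$ as a measure of the departure from equilibrium. Other source statistics are treated in the End Matter.

Consider first a creep test, in which a unit force is applied at $t=0$ and no events occur. Write the stress as $S(t)=f+\delta(t)$. Equations~\eqref{balance} and \eqref{flow} give
\begin{equation}
\dot\delta=-g-L\delta,\qquad g=\Pi\mu f,\qquad L=\Pi\mu\Pi,
\label{creepeq}
\end{equation}
with $\delta(0)=0$. Let $\varphi_k$ be the orthonormal eigenvectors of $L$ with eigenvalues $\lambda_k>0$. They span $g$, because a self-stress with $L\varphi=0$ has $\mu\varphi=0$ and hence $g\cdot\varphi=0$. Setting $a_k=g\cdot\varphi_k/\lambda_k$, we find
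\begin{equation}
S(t)=f-\sum_k a_k\left(1-e^{-\lambda_kt}\right)\varphi_k .
\label{stress}
\end{equation}
The tracer displacement $\chi(t)$ obeys $\dot\chi=f\cdot\mu S$, so
\begin{equation}
\begin{aligned}
\chi(t)&=\chi_r(t)+t/\zeta,\\
\chi_r(t)&=\chi_0+\sum_k a_k^2\left(1-e^{-\lambda_kt}\right),
\end{aligned}
\label{creep}
\end{equation}
where $\chi_0=|f|^2$ and $1/\zeta=f\cdot\mu f-\sum_ka_k^2\lambda_k$. The function $\chi_r$ is the recoverable compliance: it gives the recoil after a long-applied load is removed \cite{ferry}. The final stress $S_\infty$ satisfies $\Pi\mu S_\infty=0$, and therefore $S_\infty\cdot\mu S_\infty=1/\zeta$.

Now remove the force and let one event $e$ occur. At age $\tau$ its stress is $s=-e^{-L\tau}\Pi e$, which drives the tracer at the rate $\dot X=g\cdot s$. Adding the initial jump $f\cdot e$ and integrating, we obtain
\begin{equation}
X(\tau)=S(\tau)\cdot e .
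\label{reciprocity}
\end{equation}
An event thus moves the tracer in proportion to the stress that a force on the tracer would build up at the source. This use of reciprocity follows Levin's treatment of thermal noise and its extension to nonuniform temperature \cite{levin,komori}. If $\mu$ is a multiple of the identity, as in a uniform incompressible glass, then $g=0$ and nothing moves after the jump. In a mosaic, fast regions shed load onto slow ones. Events in slow regions then gain moment with age, while those in fast regions lose it.

To sum over events, set $S(\tau)=0$ for $\tau<0$ and let $D(\tau)=S(\tau+t)-S(\tau)$. Campbell's theorem \cite{kingman} gives the structural correlator $\mathcal F_s=\langle e^{iq\Delta X}\rangle=e^{-\Phi}$ and the variance of the displacement over a lag $t$:
\begin{align}
\Phi(q,t)&=\sum_\alpha n_\alpha\int_{-t}^{\infty}\!d\tau\,
\bigl\langle1-\cos[q\,e\cdot D(\tau)]\bigr\rangle_\alpha ,
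\label{campbell}\\
\langle\Delta X^2\rangle&=\int_{-t}^{\infty}\!d\tau\,D\cdot\Lambda D .
\label{variance}
\end{align}
Negative $\tau$ labels events inside the observation interval and positive $\tau$ labels older ones. With $y_k=e^{-\lambda_kt}$, the orthogonality of $f$ and the $\varphi_k$ yields
\begin{align}
\int\! d\tau\,|D|^2
&=\chi_0t+\sum_ka_k^2\Bigl[\int_0^t\!(1-e^{-\lambda_k\tau})^2d\tau
+\frac{(1-y_k)^2}{2\lambda_k}\Bigr]\nonumber\\
&=\chi_0t+\sum_ka_k^2\Bigl[t-\frac{1-y_k}{\lambda_k}\Bigr].
\label{uniform}
\end{align}
For the thermal term we write $S=S_\infty+\sum_ka_ke^{-\lambda_k\tau}\varphi_k$ and use $\varphi_k\cdot\mu S_\infty=0$ and $\varphi_k\cdot\mu\varphi_l=\lambda_k\delta_{kl}$:
\begin{align}
\int\! d\tau\,D\cdot\mu D
&=\frac t\zeta+\sum_ka_k^2\,\frac{(1-y_k^2)+(1-y_k)^2}{2}\nonumber\\
&=\frac t\zeta+\sum_ka_k^2(1-y_k).
\label{thermal}
\end{align}
Comparison with Eq.~\eqref{creep} gives our central result,
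\begin{equation}
\boxed{\;\tfrac12\langle\Delta X^2(t)\rangle
=k_BT\,[\chi(t)-\chi_0]+W\!\int_0^t\!\chi_r(t')\,dt'.\;}
\label{main}
\end{equation}
It is exact for every tracer in every mosaic, and it remains exact when both sides are averaged over tracers. The first term is the fluctuation-dissipation theorem and is concave in $t$. The second is convex. In terms of frequency, the displacement spectrum is $2k_BT\chi''/\omega+2W\chi'/\omega^2$. Thermal events measure the loss compliance $\chi''$, and mobility-blind events measure the storage compliance $\chi'$.

The variance controls the scattering. Inserting $z^2/2-z^4/24\leq1-\cos z\leq z^2/2$ into Eq.~\eqref{campbell} gives
\begin{equation}
\Bigl(1-\frac{q^2d^2}{12}\Bigr)\Phi_G\leq\Phi\leq\Phi_G,
\qquad \Phi_G=\tfrac12q^2\langle\Delta X^2\rangle .
\label{gauss}
\end{equation}
Here $d^2$ is the fourth cumulant of $\Delta X$ divided by the second, so $d$ cannot exceed the largest displacement caused by one event during the lag. At the wave vector $q_0=2\pi/(10d_L)$ of Ref.~\cite{cw}, with $d_L$ the Lindemann length, the two bounds differ by $3\%$ if $d=d_L$ and by $13\%$ if $d=2d_L$. Below we work with $\Phi_G$ and its local exponent $\bapp=\partial\ln\Phi_G/\partial\ln t$. Random jumps of a tracer inside a core add a term linear in $t$, which does not affect the sign of $\bapp-1$.

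\textit{Analytical results}---For a probe much larger than the domains, the generalized Stokes relation \cite{mason} gives $\chi(t)/\chi_0=GJ(t)$, where $J$ is the macroscopic shear creep compliance. The same holds for the far field of a molecular tracer if, as in Ref.~\cite{cw}, sources beyond $R_c$ are viewed through the averaged medium (End Matter). This separation of scales is needed only to replace $\chi$ by $J$.

The fractional Maxwell modulus of Ref.~\cite{cw} corresponds to $GJ=1+(\meff t)^{\bve}/\Gamma(1+\bve)$. For $\bve<1$ all of this creep is recoverable, and Eq.~\eqref{main} becomes
\begin{equation}
\begin{aligned}
\Phi_G&=q^2\chi_0\bigl[(1+\bve)\,k_BT\,Y+Wt\,(1+Y)\bigr],\\
Y&=(\meff t)^{\bve}/\Gamma(2+\bve).
\end{aligned}
\label{fractional}
\end{equation}
In equilibrium, $W=0$ and the decay is stretched with exponent $\bve$. For $W>0$, the difference $t\Phi_G'-\Phi_G$ is proportional to $Y[\bve Wt-(1-\bve^2)k_BT]$. The decay is therefore compressed precisely when $t$ exceeds
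\begin{equation}
t_\times=\frac{1-\bve^2}{\bve}\,\frac{k_BT}{W}.
\label{crossover}
\end{equation}
For $t\gg t_\times$ we have $\bapp=1+\bve Y/(1+Y)$, which rises on the structural timescale $\meff^{-1}$ toward
\begin{equation}
\beta_{\mathrm{far}}=1+\bve .
\label{exponent}
\end{equation}
The decay time then scales as $q^{-2/(1+\bve)}$, between the diffusive and ballistic laws. Andrade creep, $\bve=1/3$, gives $\beta_{\mathrm{far}}=4/3$, and square-root creep gives $3/2$. Neither the sound speed nor an event duration appears.

A real liquid eventually flows, which cuts off the recoverable power law. What can be said for an arbitrary spectrum? From Eq.~\eqref{main},
\begin{equation}
\Phi_G''=q^2\sum_ka_k^2\lambda_k\,(W-k_BT\lambda_k)\,e^{-\lambda_kt}.
\label{curvature}
\end{equation}
Modes slower than $W/k_BT$ compress the decay, and faster modes stretch it. After multiplication by $e^{Wt/k_BT}$, every term of this sum is nondecreasing in $t$. Hence $\Phi_G''$ changes sign at most once, from negative to positive, and so does $t\Phi_G'-\Phi_G=\int_0^tt'\Phi_G''dt'$. A stretched stage can precede a compressed one but cannot follow it. The last integral tends to $q^2\sum_ka_k^2(W/\lambda_k-k_BT)$, so a compressed stage exists if and only if
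\begin{equation}
W\bar\tau>k_BT,\qquad
\bar\tau=\frac{\sum_ka_k^2/\lambda_k}{\sum_ka_k^2}.
\label{criterion}
\end{equation}
The events must inject more than $k_BT$ per mode in one mean retardation time. This condition separates liquid-like from glass-like scattering.

The amount of compression is limited by the ratio $\mathcal R=\chi_r(\infty)/\chi_0$. Equation~\eqref{uniform} is a positive combination of the functions $\phi(\lambda_kt)$, where $\phi(x)=\mathcal Rx-(\mathcal R-1)(1-e^{-x})$. The local exponent of a positive combination is a weighted mean of the exponents of its terms, and the thermal term has exponent at most one. Therefore
\begin{equation}
\bapp\leq\beta_*(\mathcal R)\equiv\max_{x>0}\frac{x\phi'(x)}{\phi(x)}
<\frac{2\mathcal R}{1+\mathcal R}
\label{ceiling}
\end{equation}
for $\mathcal R>1$. The last step uses the concavity of $\phi'$, which gives $\phi\geq x(1+\phi')/2$, together with $\phi'<\mathcal R$. The ceiling $\beta_*$ is sharp. It is reached at $T=0$ by a frozen element in parallel with a flowing one, which has a single mode and any desired $\mathcal R$. For example, $\beta_*(3)\simeq1.31$ and $\beta_*(7)\simeq1.50$. When the $W$ term acts alone, $\Phi_G/t$ grows by exactly the factor $\mathcal R$, giving the sum rule
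\begin{equation}
\int_0^\infty(\bapp-1)\,d\ln t=\ln\mathcal R .
\label{sumrule}
\end{equation}
Macroscopically, $\mathcal R=\langle\tau^2\rangle/\langle\tau\rangle^2$, with averages taken over the stress relaxation spectrum \cite{ferry}. Strong compression by steady sources thus requires a broad mechanical spectrum.

How does the decay depend on age? Equations~\eqref{stress} and \eqref{creep} imply $S(t)\cdot S(t')=\chi(t)+\chi(t')-\chi(t+t')$, the two-time form of the Staverman-Schwarzl relation for stored energy \cite{tschoegl}. For any injection history $W(t)$ in a frozen mosaic, the nonthermal contribution between $t_w$ and $t_w+t$ is consequently
\begin{align}
\frac{\Phi_W}{q^2}={}&\int_0^t\!d\tau\,W(t_w+t-\tau)\,[2\chi(\tau)-\chi(2\tau)]\nonumber\\
&+\int_0^\infty\!d\tau\,W(t_w-\tau)\,\bigl[2\chi(2\tau+t)\nonumber\\
&\qquad\qquad-\chi(2\tau)-\chi(2\tau+2t)\bigr].
\label{aging}
\end{align}
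If steady sources start only at $t_w$, the exponent~\eqref{exponent} is unchanged and its amplitude is multiplied by $2-2^{\bve}$. If instead a quench deposits an energy $E$ per mode at time zero, then $\Phi_W\simeq-q^2E\,\ddot\chi(2t_w)\,t^2$ for $t\ll t_w$. This motion is ballistic, and for power-law creep its decay time scales as $t_w^{1-\bve/2}/q$. A burst of sources also gives a $(qt)^2$ law in the retarded model of Ref.~\cite{bp}. Here its amplitude and aging follow from the creep function.

\textit{Discussion}---Equation~\eqref{main} can be tested by comparing two measurements. Where steady nonthermal events dominate the far field, the scattering rate $\partial_t\Phi$, divided by its initial value, should equal $GJ_r(t)$ from a creep-recovery experiment. Combined rheometry and XPCS has already linked microscopic motion to recoverable strain after shear cessation \cite{lindeman}, although that protocol differs from ours. Photoactivation \cite{photon} might provide a tunable $W$ and so test Eq.~\eqref{criterion}. Applying Eq.~\eqref{main} to $X_1\pm X_2$ gives the same relation for the cross-correlation of two tracers, and distant pairs probe the bulk compliance \cite{crocker}.

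The theory is qualitatively consistent with recent temperature-jump experiments \cite{bohmer}. There, a stretched decay at short times precedes the compressed one, as Eq.~\eqref{curvature} requires for steady sources. Compression follows jumps of either sign, and $W$ is even in the event strain. It also disappears at equilibrium, where $W=0$.

We have not fitted data, and $W$ is an input rather than a prediction of the RFOT theory. The model is linear and neglects the feedback of stress on barriers. For molecular probes, variations of $\chi$ from tracer to tracer will add stretching to the averaged correlator. The observed dependence on the static structure factor \cite{shen} lies outside a single-tracer description. Within these limits, sudden and uncorrelated events suffice to compress the decay, and the dynamical heterogeneity that stretches mechanical relaxation sets the amount.

\textit{Data availability}---This work is analytical and generated no data.

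\begin{thebibliography}{99}
\bibitem{ediger} M. D. Ediger, Annu. Rev. Phys. Chem. \textbf{51}, 99 (2000).
\bibitem{eshelby} J. D. Eshelby, Proc. R. Soc. London A \textbf{241}, 376 (1957).
\bibitem{ruta} B. Ruta \textit{et al.}, Phys. Rev. Lett. \textbf{109}, 165701 (2012).
\bibitem{cipelletti} L. Cipelletti, S. Manley, R. C. Ball, and D. A. Weitz, Phys. Rev. Lett. \textbf{84}, 2275 (2000).
\bibitem{bohmer} T. B\"ohmer \textit{et al.}, arXiv:2610.02426.
\bibitem{bp} J.-P. Bouchaud and E. Pitard, Eur. Phys. J. E \textbf{6}, 231 (2001).
\bibitem{duri} A. Duri and L. Cipelletti, Europhys. Lett. \textbf{76}, 972 (2006).
\bibitem{ferrero} E. E. Ferrero, K. Martens, and J.-L. Barrat, Phys. Rev. Lett. \textbf{113}, 248301 (2014).
\bibitem{tz} K. Trachenko and A. Zaccone, arXiv:2010.10440.
\bibitem{lau} A. W. C. Lau \textit{et al.}, Phys. Rev. Lett. \textbf{91}, 198101 (2003).
\bibitem{swartz} D. W. Swartz and B. A. Camley, arXiv:2105.02348.
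\bibitem{cw} Z. Cao and P. G. Wolynes, \textit{Seismology of Glasses}, arXiv:2610.19602.
\bibitem{xia} X. Xia and P. G. Wolynes, Phys. Rev. Lett. \textbf{86}, 5526 (2001).
\bibitem{wisit} A. Wisitsorasak and P. G. Wolynes, J. Phys. Chem. B \textbf{118}, 7835 (2014).
\bibitem{schirmacher} W. Schirmacher, G. Ruocco, and V. Mazzone, Phys. Rev. Lett. \textbf{115}, 015901 (2015).
\bibitem{pollitz} F. F. Pollitz, Geophys. J. Int. \textbf{155}, 57 (2003).
\bibitem{ferry} J. D. Ferry, \textit{Viscoelastic Properties of Polymers}, 3rd ed. (Wiley, New York, 1980).
\bibitem{levin} Yu. Levin, Phys. Rev. D \textbf{57}, 659 (1998).
\bibitem{komori} K. Komori \textit{et al.}, arXiv:1803.00585.
\bibitem{kingman} J. F. C. Kingman, \textit{Poisson Processes} (Oxford University Press, Oxford, 1993).
\bibitem{mason} T. G. Mason and D. A. Weitz, Phys. Rev. Lett. \textbf{74}, 1250 (1995).
\bibitem{tschoegl} N. W. Tschoegl, \textit{The Phenomenological Theory of Linear Viscoelastic Behavior} (Springer, Berlin, 1989).
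\bibitem{lindeman} C. W. Lindeman \textit{et al.}, arXiv:2608.11470.
\bibitem{photon} V. Lubchenko and P. G. Wolynes, J. Phys. Chem. B \textbf{124}, 8434 (2020).
\bibitem{crocker} J. C. Crocker \textit{et al.}, Phys. Rev. Lett. \textbf{85}, 888 (2000).
\bibitem{shen} J. Shen \textit{et al.}, Nat. Phys. \textbf{22}, 672 (2026).
\end{thebibliography}

\appendix
\section{End Matter}

\paragraph{The effect of a fluctuating mosaic.}
Let the mobility pattern be $\mu(w_t)$, where $w_t$ is a stationary, reversible, finite-state Markov chain with generator $\mathcal G$, independent of the mobility-blind events. Let $U(t,t')$ be the propagator of $\dot s=-L(w_t)s$. An event at time zero displaces the tracer by $S(\tau)\cdot e$, where now
\begin{equation}
S(\tau)=f-\int_0^\tau\!dt'\,U(t',0)^{\mathsf T}g(w_{t'}).
\end{equation}
Conditioning on the first infinitesimal time step gives the Feynman-Kac formula
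\begin{equation}
\bigl\langle U(t,0)^{\mathsf T}g(w_t)\,\big|\,w_0\bigr\rangle=e^{-\mathcal Lt}g,
\qquad \mathcal L=L-\mathcal G .
\end{equation}
By reversibility, $\mathcal L$ is symmetric and nonnegative on self-stress-valued functions of $w$, with the stationary average $(\cdot\,,\cdot)$ as inner product. As before, $g$ is orthogonal to its null space. Solving Eq.~\eqref{creepeq} with $U$ and averaging gives the mean creep rate
\begin{equation}
\dot\chi(t)=\langle f\cdot\mu f\rangle-\int_0^t\!dt'\,(g,e^{-\mathcal Lt'}g).
\end{equation}
Thus Eq.~\eqref{creep} holds with the modes of $\mathcal L$, and the conditional mean $\langle S(\tau)|w_0\rangle$ has the form of Eq.~\eqref{stress} with the same modes. Jensen's inequality gives $\langle|D|^2\rangle\geq\langle|\langle D|w_0\rangle|^2\rangle$, and the integral of the right side is Eq.~\eqref{uniform}.

The thermal term is unchanged. For any history of $\mu$, the noise $\Lambda=2k_BT\mu$ preserves $\langle ss^{\mathsf T}\rangle=k_BT\Pi$. The vector $v=\langle s\,\Delta X\rangle$ then obeys $\dot v=k_BTg-Lv-\Pi\Lambda f=-k_BTg-Lv$, so $v=k_BT\delta$. Hence $\partial_t\langle\Delta X^2\rangle=2g\cdot v+f\cdot\Lambda f=2k_BT\dot\chi$. Adding the two contributions,
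\begin{equation}
\tfrac12\langle\Delta X^2\rangle\geq k_BT[\chi(t)-\chi_0]+W\!\int_0^t\!\chi_r\,dt' .
\end{equation}
For fractional creep, the variance therefore grows at least as fast as $t^{1+\bve}$. The argument also covers uniform events that redraw the mobility of their own element from a fixed distribution. That chain is reversible, its state just after an event has the stationary law, and the random signs still remove all cross terms. The upper bound~\eqref{ceiling} is established only for frozen mosaics.

\paragraph{The far-field integral at arbitrary wave vector.}
In an incompressible, statistically isotropic glass, the coarse-grained stress around a steady point force does not depend on time. Far from the force, the local stress is this coarse-grained stress multiplied by the stress concentration tensor $A(\tau)$ of a macroscopic creep test, with $A(0)=\mathbb I$ and $\langle A(\tau)\rangle=\mathbb I$. By Eq.~\eqref{reciprocity}, a distant event of moment tensor $\mathsf M$ acts as an Eshelby source of moment $\mathsf M(\tau)=A(\tau)^{\mathsf T}\mathsf M$. Following Ref.~\cite{cw}, we use this far-field form for all $x>R_c$ and treat different sources as independent. Mobility-blind events then give
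\begin{align}
\Phi_{\mathrm{far}}&=n\int_{-t}^\infty\!d\tau\,
\bigl\langle\Psi[\mathsf M(\tau+t)-\mathsf M(\tau)]\bigr\rangle,\nonumber\\
\Psi[\mathsf M]&=\int\! d\Omega\;
\psi\Bigl(\frac{3}{4\pi}(\mathbf q\cdot\hat{\mathbf x})\,
\hat{\mathbf x}\cdot\mathsf M\hat{\mathbf x}\Bigr),
\end{align}
where $\psi(k)=\int_{R_c}^\infty x^2[1-\cos(k/x^2)]\,dx$.

At small $q$, $\psi\simeq k^2/2R_c$. Applying Eq.~\eqref{uniform} to a sample under uniform stress, for which $\chi/\chi_0=GJ$, we obtain
\begin{equation}
\Phi_{\mathrm{far}}\simeq\frac{nq^2M^2}{20\pi R_c}\int_0^tGJ_r(t')\,dt' .
\end{equation}
The prefactor is $q^2W\chi_0$ with $\chi_0=1/(4\pi GR_c)$. It equals $n$ times the small-$q$ single-event integral of Ref.~\cite{cw} at $\ell\to\infty$.

At arbitrary $q$, the second derivative $\psi''(k)=\int_0^{1/R_c}\cos(ku^2)\,du$ is a Fresnel integral and is always positive. Hence $\Psi$ is convex. Dropping the older events and using $\langle A\rangle=\mathbb I$ in Jensen's inequality gives
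\begin{equation}
\Phi_{\mathrm{far}}(q,t)\geq n\langle\Psi[\mathsf M]\rangle\,t .
\end{equation}
The right side is the purely exponential result for a uniform medium. It is also the initial behavior of the left side, because $\psi\leq k^2/2R_c$ bounds the contribution of older events by a multiple of $t[J_r(t)-J_r(0)]$. At every wave vector, then, the mean far-field rate $\Phi_{\mathrm{far}}/t$ never falls below its initial value.

\paragraph{Other source statistics.}
Equation~\eqref{variance} is monotonic in $\Lambda$. If the nonthermal covariance lies between $2W_-\mathbb I$ and $2W_+\mathbb I$ with $W_->0$, the variance lies between the two corresponding values of Eq.~\eqref{main}. The long-time growth $t^{1+\bve}$ is therefore unchanged by any bounded bias of the sources. If the events favor fast regions as $\Lambda\propto\mu^\theta$ with $0\leq\theta\leq1$, the inequality $\mu^\theta\leq(1-\theta)t^{-\theta}+\theta t^{1-\theta}\mu$ limits the growth to $t^{1+\bve-\theta}$. Persistent compression then requires $\theta<\bve$.

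Finally, Eq.~\eqref{noise} is the most general local law $\Lambda(\mu)$ for which creep determines the fluctuations in every mosaic. Two elements in series carry no self-stress. They have $\chi=\sum_\alpha f_\alpha^2(1+\mu_\alpha t)$ and $\langle\Delta X^2\rangle=t\sum_\alpha f_\alpha^2\Lambda(\mu_\alpha)$. A single element with the same total compliance and the weighted mean mobility has the same $\chi$. The two variances agree for all weights only if $\Lambda$ is affine in $\mu$.

\end{document}
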